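# A short proof of the Buckingham–Miller asymptotics for sine-Gordon fluxon condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckingham and Miller proved that, for small times, semiclassical fluxon condensates of the sine-Gordon equation are modulated librational or rotational waves governed by Whitham's equations. We give a short proof that treats both kinds of wave together. It also removes the two exceptional curves in their rotational theorem.

## 1. The theorem

### 1.1 The condensate

We use the hypotheses of [BM]. Let $G\in C^1(\mathbb R)\cap L^1(\mathbb R)$ be even and negative, and analytic with $G'>0$ on $(0,\infty)$. Assume that $a:=-G(0)>2$ and that
$$\mathscr G(g)=\frac{\sqrt g\,\sqrt{a^2-g}}{2G'(G^{-1}(-\sqrt g))}$$
extends to a positive analytic function on $[0,a^2]$. For $0<v\le a$, let $x_v\ge0$ solve $G(x_v)=-v$. Put $x_{\rm c}=x_2$ and
$$\Psi(v)=\frac12\int_0^{x_v}\sqrt{G(x)^2-v^2}\,dx,\qquad \epsilon=\frac{\Psi(0)}{\pi N}=\frac{\|G\|_1}{4\pi N}.$$
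Define $v_0,\dots,v_{N-1}$ by $\Psi(v_k)=\pi\epsilon(k+\frac12)$. Assume that $\Psi(2)/\Psi(0)$ is irrational, so that $v_k\ne2$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\mathsf j=-i\sigma_2$. Our spectral variable $z$ is the $\sqrt{-w}$ of [BM]. Set
$$v=z+z^{-1},\qquad \theta=\tfrac14\big[(z+z^{-1})x+(z-z^{-1})t\big],\qquad \Pi=\prod_{k}\frac{v+v_k}{v-v_k}.$$
Let $H(z)=H(z;x,t)$ be the rational $2\times2$ matrix with $H(\infty)=I$ and $H(-z)=\sigma_2H(z)\sigma_2$ whose poles in $\operatorname{Re}z\ge0$ are simple, lie at the $2N$ points where $v=v_k$, and satisfy
$$\operatorname{Res}H=\lim H\begin{pmatrix}0&0\\(-1)^{k+1}\operatorname{Res}\big(\Pi e^{-2\theta/\epsilon}\big)&0\end{pmatrix}.\tag{1}$$
The *fluxon condensate* $u_N$ is the continuous real function with
$$H(0;x,t)=e^{\mathsf ju_N/2},\qquad u_N(x,0)=0.$$
It is well defined by Lemma 2 below. It is a multisoliton solution of $\epsilon^2(u_{tt}-u_{xx})+\sin u=0$, although we do not use this fact.

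### 1.2 Statement

For $\mathcal E>-1$ with $\mathcal E\neq1$, let $U(\tau;\mathcal E)$ be the pendulum motion
$$U''+\sin U=0,\qquad U(0)=0,\qquad U'(0)=-\gamma,\qquad \gamma=\sqrt{2+2\mathcal E}.$$
Let $J(\mathcal E)=\frac1{2\pi}\oint\sqrt{2(\mathcal E+\cos\phi)}\,d\phi>0$ be its action, and let $L(\mathcal E)$ be the period of $e^{\mathsf jU/2}$. With $K=K(m)$ the complete elliptic integral, the classical formulas are:

| | $m$ | $(\cos\frac U2,\ \sin\frac U2,\ U')$ | $L$ |
|---|---|---|---|
| $\mathcal E<1$ | $\frac{1+\mathcal E}2$ | $(\mathrm{dn},\,-\sqrt m\,\mathrm{sn},\,-2\sqrt m\,\mathrm{cn})(\tau;m)$ | $4K=2\pi J'$ |
| $\mathcal E>1$ | $\frac2{1+\mathcal E}$ | $(\mathrm{cn},\,-\mathrm{sn},\,-\frac2{\sqrt m}\,\mathrm{dn})(\tau/\sqrt m;m)$ | $4\sqrt mK=4\pi J'$ |

The Whitham system is
$$\partial_t\binom{n_{\rm p}}{\mathcal E}+\frac1{n_{\rm p}^2JJ''+J'^2}\begin{pmatrix}n_{\rm p}(JJ''+J'^2)&-(1-n_{\rm p}^2)^2J'J''\\JJ'&n_{\rm p}(JJ''+J'^2)\end{pmatrix}\partial_x\binom{n_{\rm p}}{\mathcal E}=0.\tag{2}$$

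**Theorem.** There is a continuous function $t_*(x)\geq0$, vanishing exactly at $\pm x_{\rm c}$, such that the following hold on $\mathcal U=\{|t|<t_*(x)\}$.

**(a)** System (2) has a real-analytic solution with $n_{\rm p}(x,0)=0$, $\mathcal E(x,0)=\frac12G(x)^2-1$ and $|n_{\rm p}|<1$. For $|x|>x_{\rm c}$ we have $|\mathcal E|<1$ and the system is elliptic. For $|x|<x_{\rm c}$ we have $\mathcal E>1$ and it is hyperbolic. The functions
$$\omega=-\frac{2\pi}{L\sqrt{1-n_{\rm p}^2}},\qquad \Phi=-\int_0^t\omega\,dt'$$
satisfy $\Phi_x=\omega n_{\rm p}$.

**(b)** The quantity $x\,\partial_tn_{\rm p}(x,0)$ is negative for $|x|>x_{\rm c}$ and positive for $0<|x|<x_{\rm c}$. For $|x|<x_{\rm c}$,
$$\tfrac14\big(a-\sqrt{a^2-4}\big)^2\le\frac{1-n_{\rm p}}{1+n_{\rm p}}\big(\mathcal E\pm\sqrt{\mathcal E^2-1}\big)\le\tfrac14\big(a+\sqrt{a^2-4}\big)^2 .$$
These inequalities are strict off two curves $t=t_\pm(x)$ with $t_\pm(0)=0$ and $\pm t_\pm'>0$.

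**(c)** Put $\tau=L\Phi/(2\pi\epsilon)$. As $N\to\infty$, uniformly on compact subsets of $\mathcal U$,
$$u_N=U(\tau;\mathcal E)+O(\epsilon),\qquad \epsilon\,\partial_tu_N=\frac{U'(\tau;\mathcal E)}{\sqrt{1-n_{\rm p}^2}}+O(\epsilon).$$

In both rows of the table the argument of the Jacobi functions becomes $2K\Phi/(\pi\epsilon)$. Also $(1-n_{\rm p}^2)^{-1/2}=L\Phi_t/2\pi$. So (c) gives exactly the formulas in Theorems 1.1 and 1.2 of [BM].

### 1.3 Previous work and what is new

The theorem is due to Buckingham and Miller [BM], except that they prove (c) only off the curves $t=t_\pm(x)$. They leave open what happens on and near those curves. I know of no other proof. The later papers [BM2, LM] build on the same scheme.

Like [BM], we compare $H$ with explicit models and finish with a small-norm estimate, following [DZ, DVZ]. The simplifications are as follows.

1. **We work up to scalar factors.** No asymptotics of the product $\Pi$ are then needed, and the six ways of dividing the poles in [BM] do not arise.
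2. **The phase is the integral of a closed one-form.** This replaces the moment and integral conditions for the $g$-function, their Jacobians, and the construction of moving contours.
3. **The outer model is a Floquet solution for the pendulum.** No theta functions appear.
4. **The harmonic oscillator is the model at every turning point.** It also covers the origin, so (c) holds uniformly across the curves $t=t_\pm(x)$.

Several ingredients have precedents. Writing Whitham's equations as closedness of a form is due to [FFM, FM]. Interpolating residues by exponentials comes from [KMM, Mi], and Gamma-function factors like ours occur in [BKMM, WW]. Parabolic cylinder models for discrete problems occur in [DW]. Lemma 6 is a Langer transformation [La], akin to the isochore Morse lemma [CV]. A different outer model without theta functions appears in [KM]. Lemma 1, the reconstruction of $\partial_tu_N$, and the idea of estimate (15) are in [BM]; we prove them again here.

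We quote only textbook results: the Cauchy–Kovalevskaya theorem, Stirling's formula, $L^2$ boundedness of Cauchy operators on piecewise smooth contours, and the facts about Weber's equation stated in §5.2.

## 2. Preliminaries

**Lemma 1.** $G$ is analytic at $0$, with $G''(0)>0$. The function $\Psi$ is analytic on $[0,a]$, with $\Psi'<0$ there and $\Psi(a)=0$.

*Proof.* By the definition of $\mathscr G$,
$$x=\int_0^{\operatorname{sgn}(x)\sqrt{a^2-G(x)^2}}\frac{2\mathscr G(a^2-s^2)}{a^2-s^2}\,ds .$$
Inverting this gives the first claim. Next, write $\mathscr G(g)=\mathscr G(0)+g\mathscr G_1(g)$. The substitution $g=G^2$ gives
$$-\Psi'(v)=\frac v2\int_0^{x_v}\frac{dx}{\sqrt{G^2-v^2}}=\frac{\pi\mathscr G(0)}{2a}+\frac v2\int_0^1\frac{\mathscr G_1(v^2+s(a^2-v^2))}{\sqrt{s(1-s)}}\,ds .\tag{3}$$
The middle expression is positive on $(0,a)$. The last is analytic on $[0,a]$, with endpoint values $\pi\mathscr G(0)/2a$ and $\pi\mathscr G(a^2)/2a$. ∎

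Write $A\doteq B$ if two matrices agree up to a nonzero scalar factor. Call a matrix function on a subset of $\operatorname{Re}z>0$ *exact* if, locally and up to a scalar factor,

- it is holomorphic;
- its determinant has simple zeros at the points $v=v_k$ and no other zeros;
- it annihilates $(1,(-1)^k)^{\mathsf T}$ at those points.

If $P_1$ and $P_2$ are exact, then $P_1P_2^{-1}$ is locally a scalar multiple of an invertible holomorphic matrix. To see this near a zero $z_k$, use a basis beginning with the common kernel vector and divide both first columns by $z-z_k$.

Condition (1) says precisely that
$$M=He^{\theta\sigma_3/\epsilon}\operatorname{diag}(\Pi^{-1},1)$$
is holomorphic in $\operatorname{Re}z>0$ and annihilates $(1,(-1)^k)^{\mathsf T}$ where $v=v_k$. Liouville's theorem gives $\det H=1$, so **$M$ is exact**. Since $\Pi(-z)=\Pi(z)^{-1}$, we also have $\sigma_2M(-z)\sigma_2\doteq M(z)$.

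**Lemma 2.** For all real $(x,t)$, the matrix $H$ exists, is unique and depends smoothly on $(x,t)$. The matrix $H(0)$ is a rotation, equals $I$ at $t=0$, and is even in $x$. Moreover,
$$2\epsilon\,\partial_tu_N\,\mathsf j=C_0+C_\infty,\tag{4}$$
where $C_0$ is the coefficient of $z$ at $0$, and $C_\infty$ the coefficient of $z^{-1}$ at $\infty$, in $H\sigma_3H^{-1}$.

*Proof.* We use the standard vanishing argument [Zh]. For a row $(h_1,h_2)$, condition (1) and its reflection read
$$\operatorname{Res}_{z_j}h_1=c_jh_2(z_j),\qquad \operatorname{Res}_{-z_j}h_2=c_jh_1(-z_j).$$
This is a square linear system for the residues. The set of pairs $(z_j,c_j)$ is invariant under conjugation, so $\sum_ih_i(z)\overline{h_i(-\bar z)}$ has no poles in $\operatorname{Re}z\geq0$. If $h(\infty)=0$, integrating over $i\mathbb R$ gives $h=0$. Hence the system is invertible.

Uniqueness gives $H(-z)=\sigma_2H(z)\sigma_2$ and $H(\bar z)=\overline{H(z)}$. Thus $H(0)$ is a rotation.

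At $t=0$ the conditions on $M$ are invariant under $z\mapsto1/z$, so $H(1/z)=H(0)H(z)$. Taking $z=1$ gives $H(0)=I$.

For any $t$, the matrix $M(1/z;-x,t)\sigma_1$ is exact. Hence, by uniqueness,
$$H(z;x,t)=\sigma_1H(0;-x,t)^{-1}H(1/z;-x,t)\,\sigma_1\Pi^{\sigma_3}.$$
Taking $z=0$ gives evenness.

Finally, the residue conditions of $F=He^{\theta\sigma_3/\epsilon}$ do not depend on $t$. Therefore
$$4\epsilon F_tF^{-1}=4\epsilon H_tH^{-1}+(z-z^{-1})H\sigma_3H^{-1}$$
is a Laurent polynomial in $z$. Computing its constant term at $0$ and at $\infty$ gives (4). ∎

## 3. The pendulum and the Whitham equations

### 3.1 Floquet solutions

Fix $\mathcal E$ and define
$$X=z\sigma_3+U'\mathsf j+z^{-1}e^{\mathsf jU}\sigma_3,\qquad T=z\sigma_3+U'\mathsf j-z^{-1}e^{\mathsf jU}\sigma_3 .$$
The pendulum equation gives $4X_\tau=[T,X]$ and $X^2=(v^2-\gamma^2)I$. Let $\chi$ solve $4\chi_\tau=T\chi$ with $\chi(0)=I$. Then $X(\tau)=\chi X(0)\chi^{-1}$.

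On $\mathcal D=\{\operatorname{Re}z\ge0,\ z\neq0,\ v\notin[0,\gamma]\}$ put
$$R=\sqrt{v^2-\gamma^2},\qquad b=\Big(\frac{v-\gamma}{v+\gamma}\Big)^{1/4},$$
with $R\sim v$ and $b\to1$ as $v\to\infty$. Then
$$X(0)=v\sigma_3-\gamma\mathsf j=R\,b^{\sigma_1}\sigma_3b^{-\sigma_1}.$$

The monodromy $\chi(L)$ commutes with the nonscalar matrix $X(0)$. So $\chi(L)=\Delta_0I+\Delta_1X(0)$, where $\Delta_0,\Delta_1$ are analytic in $z\neq0$ and $\mathcal E$, and $\Delta_0^2-R^2\Delta_1^2=1$. Define $q$ and $Y$ by
$$e^{Lq}=\Delta_0+R\Delta_1,\qquad Y=\chi(\tau)\,b^{\sigma_1}e^{-\tau q\sigma_3}.$$
Then $\det Y=1$, $Y\sigma_3Y^{-1}=X/R$, and $Y$ is $L$-periodic in $\tau$. In particular, away from the zeros of $R$, **$Y^{\pm1}$ is locally bounded uniformly in $\tau\in\mathbb R$**.

**Lemma 3.** There is a holomorphic branch of $q$ on $\mathcal D$ with the following properties.

1. The function $q-\frac14(z-z^{-1})$ is holomorphic and vanishes at $z=0$ and $z=\infty$. The matrix $Y$ is holomorphic there, with $Y|_{z=\infty}=I$ and $Y|_{z=0}=e^{\mathsf jU/2}$.
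2. On $i\mathbb R$, the functions $q$ and $R$ are imaginary and odd, and $Y(-z)=\sigma_2Y(z)\sigma_2$.
3. The two boundary values on the cut satisfy $L(q_++q_-)\in2\pi i\mathbb Z$. Near a zero of $R$ we have $q=i\pi\ell/L+R\tilde q$, with $\ell\in\mathbb Z$ and $\tilde q$ analytic in $(z,\mathcal E)$.
4. With $p=R/4$ and $s=\log z$,
$$J'(p-q_s)=Jp_{\mathcal E},\qquad (J'q)_{\mathcal E}=J''p_s .\tag{5}$$

*Proof.* 1. Put $V_0=I$ near $z=\infty$ and $V_0=e^{\mathsf jU/2}$ near $z=0$. Let $V$ be $V_0+(X/R)V_0\sigma_3$, normalized to have determinant 1 and to equal $V_0$ at the point in question. Then $V$ is holomorphic in $z$ and $L$-periodic in $\tau$. It satisfies $XV=RV\sigma_3$ and $V|_{\tau=0}=b^{\sigma_1}$. Hence
$$\chi b^{\sigma_1}=V\exp\Big(\sigma_3\int_0^\tau\lambda\Big),\qquad \lambda\sigma_3=\tfrac14V^{-1}TV-V^{-1}V_\tau .$$
We have $T=X+O(z^{-1})$ at $\infty$ and $T=-X+2U'\mathsf j+O(z)$ at $0$. It follows that $\lambda-\frac14(z-z^{-1})$ vanishes at both points.

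The multiplier $e^{Lq}$ is therefore positive for large and small $z>0$. It is real and nonzero on $\mathcal D\cap\mathbb R$, so it is positive on all of that set. Each component of $\mathcal D$ is simply connected and meets $\mathbb R$ in an interval. Choose $q$ real on those intervals. Near $0$ and $\infty$, this $q$ is the mean of $\lambda$ over a period, and the claims follow.

2\. For imaginary $z$, the matrix $T$ is anti-Hermitian, so $q$ is imaginary. Thus $q(-z)=\overline{q(z)}=-q(z)$. Now use $T(-z)=\sigma_2T(z)\sigma_2$ and $b(-z)=1/b(z)$.

3\. Changing the sign of $R$ inverts the multiplier. Near $R=0$ we have $Lq=i\pi\ell+\operatorname{artanh}(R\Delta_1/\Delta_0)$.

4\. Differentiating $4Y_\tau=TY-4qY\sigma_3$ in $s$ gives
$$4(Y^{-1}Y_s)_\tau=Y^{-1}T_sY-4q_s\sigma_3+4q[\sigma_3,Y^{-1}Y_s].$$
Multiply by $\sigma_3$, take the trace, and average over a period. Since $T_s=X-U'\mathsf j$ and the mean of $U'^2$ is $J/J'$, we get $4q_s=R+J/(J'R)$. As $R_{\mathcal E}=-1/R$, this is the first identity in (5).

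For $w=\mathcal E+\cos\phi$ we have $2\partial_\phi(w^{-1/2}\sin\phi)=w^{1/2}+(1-\mathcal E^2)w^{-3/2}$. Integrating over the cycle defining $J$, deformed to avoid $w=0$, gives
$$J=4(1-\mathcal E^2)J''.\tag{6}$$
From $R^2=2\cosh2s-2\mathcal E$ we get $p-p_{ss}=4(1-\mathcal E^2)p_{\mathcal E\mathcal E}$. Therefore
$$(J'q_s)_{\mathcal E}=J''p-Jp_{\mathcal E\mathcal E}=J''p_{ss}.$$
So $(J'q)_{\mathcal E}-J''p_s$ is constant on each component of $\mathcal D$. By part 1 it vanishes at $0$ and $\infty$, and hence everywhere. ∎

### 3.2 Proof of (a) and (b)

By Lemma 1 and the Cauchy–Kovalevskaya theorem, (2) has a unique analytic solution with the stated data near $\{(x,0):|x|\ne x_{\rm c}\}$. We shrink this neighbourhood whenever necessary. By uniqueness, $\mathcal E$ is even and $n_{\rm p}$ is odd in $x$. Put
$$n_{\rm p}=-\tanh\beta,\qquad \xi=\cosh\beta\,dx+\sinh\beta\,dt,\qquad \eta=\sinh\beta\,dx+\cosh\beta\,dt .$$
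Then $d\xi=d\beta\wedge\eta$ and $d\eta=d\beta\wedge\xi$. System (2) is equivalent to
$$d(J\xi)=0,\qquad d(\eta/J')=0.\tag{7}$$
Indeed, abbreviating $n_{\rm p}$ to $n$, equations (7) read
$$J'(\mathcal E_t+n\mathcal E_x)+J\,\frac{nn_t+n_x}{1-n^2}=0,\qquad J'\,\frac{n_t+nn_x}{1-n^2}-J''(n\mathcal E_t+\mathcal E_x)=0,$$
and solving for the $t$-derivatives gives (2).

The form $2\pi\eta/L$ is closed by (7), and it vanishes along $t=0$. So it equals $d\Phi$, which gives $\Phi_x=\omega n_{\rm p}$. The discriminant of the matrix in (2) has the sign of $-JJ''$, which by (6) is the sign of $\mathcal E-1$. This proves (a).

At $t=0$ we have $\partial_tn_{\rm p}=(J''/J')GG'$. With (6), this gives the signs in (b).

For $|x|<x_{\rm c}$, write $\mathcal E=\cosh2\alpha$ with $\alpha>0$, so that $\gamma=2\cosh\alpha$. By (6), equations (7) become
$$d(\beta\pm\alpha)\wedge(\xi\pm c\,\eta)=0,\qquad c=\frac{J}{2J'\sinh2\alpha}>0 .$$
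Let $\hat x_\pm(x,t)$ be the point where the characteristic $\xi\pm c\eta=0$ through $(x,t)$ meets $t=0$. These functions are analytic, and
$$\beta\pm\alpha=\pm\alpha(\hat x_\pm,0),\qquad\text{so}\qquad 2\cosh(\beta\pm\alpha)=-G(\hat x_\pm)\le a.\tag{8}$$
The middle term of the inequality in (b) is $e^{2(\beta\pm\alpha)}$, so (8) proves that inequality. Equality holds only on the two characteristics through the origin, whose slopes there are $dx/dt=\mp c$. This proves (b).

### 3.3 A closed form

From now on, $R,b,p,q,\chi,X,Y$ are evaluated at energy $\mathcal E(x,t)$, at spectral parameter $ze^{-\beta(x,t)}$, and at $\tau=L\Phi/2\pi\epsilon$. The letter $v$ still denotes $z+z^{-1}$. The exterior derivative $d$ acts on $(x,t)$ at fixed $z$.

**Lemma 4.** The form $\Omega=p\,\xi+q\,\eta$ is closed. The difference $\Omega-d\theta$ is holomorphic and vanishes at $z=0$ and $z=\infty$.

*Proof.* By (5) and (7),
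$$\begin{aligned}d\Omega&=p_{\mathcal E}\,d\mathcal E\wedge\xi+(p-q_s)\,d\beta\wedge\eta+(q-p_s)\,d\beta\wedge\xi+q_{\mathcal E}\,d\mathcal E\wedge\eta\\&=\frac{p_{\mathcal E}}{J'}\,d(J\xi)+J'(q-p_s)\,d(\eta/J')=0 .\end{aligned}$$
With $z'=ze^{-\beta}$ we have $4\,d\theta=(z'+1/z')\xi+(z'-1/z')\eta$. Now apply Lemma 3(1). ∎

## 4. Models away from the turning points

It suffices to prove (c) uniformly near each *base point* $(x_0,0)$ with $|x_0|\ne x_{\rm c}$, and then to choose $t_*$ small. By evenness we may assume $x_0\ge0$. Put $\gamma_0=-G(x_0)\neq2$.

### 4.1 The regions and the phase

We choose $\delta$ small, then $\delta'$ much smaller, and then a small disc of points $(x,t)$ about $(x_0,0)$. None of these choices depends on $\epsilon$. Divide the half-plane $\operatorname{Re}v>0$ as follows.

- $Q_{\rm turn}$ is the disc $|v-\gamma_0|<\delta$.
- $Q_{\rm band}$ and $Q_{\rm gap}$ are the parts of the rectangle $\{0<\operatorname{Re}v<a+\delta',\ |\operatorname{Im}v|<\delta'\}$ to the left and right of that disc. If $x_0=0$, then $Q_{\rm gap}$ is empty.
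- $Q_{\rm out}$ is the rest.

We use the same names for the preimages in $\operatorname{Re}z>0$. For $v\notin[0,a]$ define
$$S_0=\frac14\int_0^{x_0}\sqrt{v^2-G(x)^2}\,dx,\qquad S=S_0+\int_{(x_0,0)}^{(x,t)}\Omega,\qquad P_0=Ye^{S\sigma_3/\epsilon},$$
where the square root is asymptotic to $v$.

We keep the slit $v\in[0,a]$ fixed as $(x,t)$ varies. Outside $Q_{\rm turn}$, all branches, including boundary values on the slit, are defined by continuation in $(x,t)$ from the base point. This is possible because the zeros of $R$ stay inside $Q_{\rm turn}$. The identities of §3 persist under this continuation.

Clearly $\operatorname{Re}S_0\ge0$. We also have
$$2|\operatorname{Re}S_0|<|\operatorname{Im}\Psi|\ \text{ on }\overline{Q}_{\rm band}\cap\{\operatorname{Im}v\neq0\},\qquad 2\operatorname{Re}S_0>|\operatorname{Im}\Psi|\ \text{ on }\overline Q_{\rm gap}.\tag{9}$$
For the first inequality, note that on $0\le v<\gamma_0$ the boundary values of $S_0$ are imaginary and analytic. By (3) they satisfy
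$$2|S_0'|=\frac v2\int_0^{x_0}\frac{dx}{\sqrt{G^2-v^2}}<-\Psi'(v).$$
Expanding to first order in $\operatorname{Im}v$ gives the claim. The second inequality holds because $\operatorname{Re}S_0$ is continuous, and positive on $(\gamma_0,a]$.

On compact sets, the strict inequalities (9) persist when $S_0$ is replaced by $S$.

### 4.2 Two elementary models

Put $n=\Psi(v)/\pi\epsilon$, so that $v=v_k$ means $n=k+\frac12$. By Lemma 1, $\operatorname{Im}n$ and $\operatorname{Im}v$ have opposite signs near $[0,a]$. Define
$$\rho=e^{\pm i\pi(n+1/2)}\quad(\pm\operatorname{Im}n>0),\qquad \Lambda=\frac{\sqrt{2\pi}\,(-n/e)^{-n}}{\Gamma(\frac12-n)},$$
using the principal power. Then $|\rho|=e^{-|\operatorname{Im}\Psi|/\epsilon}$. For $\Psi$ bounded away from $0$, Stirling's formula and the reflection formula give
$$\Lambda=1+O(\epsilon)\ \text{ if }|\arg(-n)|\le\pi-c,\qquad \frac{\cos\pi n}{\Lambda}=O\big(e^{|\operatorname{Im}\Psi|/\epsilon}\big)\ \text{ if }\operatorname{Re}n>0.\tag{10}$$
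Here and below, $c>0$ is a fixed constant. Outside $Q_{\rm turn}$ our model is $P=P_0B$, where
$$B_{\rm out}=I,\qquad B_{\rm band}=I+\rho\,\sigma_1,\qquad B_{\rm gap}=\begin{pmatrix}\Lambda&0\\-\sin\pi n&1\end{pmatrix}.$$

**Lemma 5.** $P$ is exact in each of these three regions. On the boundaries that $Q_{\rm band}$ and $Q_{\rm gap}$ share with $Q_{\rm out}$, we have $P=(I+O(\epsilon))P_0$.

*Proof.* In $Q_{\rm out}$, the matrix $P_0$ is holomorphic and invertible.

*Band.* The determinant $1-\rho^2$ has simple zeros exactly where $v=v_k$. There $\rho=(-1)^{k+1}$, so the kernel is the required one. It remains to cross the slit.

On each arc of the slit, $R_+=-R_-$, $S_{0+}=-S_{0-}$, and $L(q_++q_-)=2\pi i\ell'$ for an integer $\ell'$ independent of $(x,t)$. Thus $\Omega_++\Omega_-=i\ell'\,d\Phi$, and
$$S_++S_-=i\ell'\Phi=\epsilon\tau(q_++q_-).$$
So the exponent in $P_0=\chi b^{\sigma_1}e^{(S/\epsilon-\tau q)\sigma_3}$ changes sign across the slit. Since $b_+=\pm ib_-$, we get $P_{0+}\doteq P_{0-}\sigma_1$. Since $\rho_+\rho_-=1$, we also have $\sigma_1B_+\doteq B_-$. Hence $P_+\doteq P_-$.

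*Gap.* Here $Y$ and $S-S_0$ are holomorphic, and
$$P\doteq Y\begin{pmatrix}\Lambda e^{2S/\epsilon}&0\\-\sin\pi n&1\end{pmatrix}.$$
On the side $\pm\operatorname{Im}v>0$ of $(\gamma_0,a)$, we have $2\operatorname{Im}S_0=\pm\Psi$ and $\arg(-\Psi)=\pm\pi$. Therefore $2S_0-\pi^{-1}\Psi\log(-\Psi)$ has continuous real boundary values on the real $v$-axis, including at $v=a$. By Schwarz reflection it is holomorphic. Thus $\Lambda e^{2S/\epsilon}$ is a nonvanishing holomorphic multiple of $1/\Gamma(\frac12-n)$. Since $\sin\pi n=(-1)^k$ at $v_k$, the matrix $P$ is exact.

*Matching.* On the boundaries in question, (9) and (10) give $e^{S\sigma_3/\epsilon}Be^{-S\sigma_3/\epsilon}=I+O(\epsilon)$, and $Y^{\pm1}$ is bounded. ∎

## 5. The turning points

Fix either point $z_*$ with $v(z_*)=\gamma_0$, and work in the component of $Q_{\rm turn}$ containing it. Put $\mu=2\Psi/\pi=2\epsilon n$. By Lemma 3(3),
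$$\Omega_*:=\Omega-\tfrac{i\ell}2\,d\Phi=R\,\big(\tfrac14\xi+\tilde q\,\eta\big).$$
This form is closed, and its restriction to $t=0$ is $\frac14\sqrt{v^2-G(x)^2}\,dx$.

### 5.1 A change of variable

By a *unit* we mean a function holomorphic near $(x_0,0,z_*)\in\mathbb C^3$ and positive at that point.

**Lemma 6.** Near $(x_0,0,z_*)$ there is a holomorphic function $y(x,t,z)$ such that $r=\sqrt{y^2-\mu}$ is $R$ times a unit, and $r\,dy=\Omega_*$. At $(x,t)=(x_0,0)$ it has the following properties.

- If $x_0>0$, then $\zeta=y/\sqrt\mu$ is a real-analytic function of $v$, with $\zeta(\gamma_0)=1$ and $\zeta'(\gamma_0)>0$.
- If $x_0=0$, then $y\equiv0$.

*Proof.* Suppose $x_0>0$. Then $\partial_xR^2>0$ at the base point, so $R^2$ can replace $x$ as a coordinate. The closed form $\Omega_*$ vanishes on $R=0$. Its primitive $\phi$ that vanishes there is $R^3$ times a unit. Taking the power $2/3$ of both sides of
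$$\mu\int_1^\zeta\sqrt{s^2-1}\,ds=\phi$$
and using the inverse function theorem gives a solution $\zeta=1+R^2\cdot\text{unit}$. It is real when $t=0$ and $x,v$ are real. Put $y=\sqrt\mu\,\zeta$.

Now suppose $x_0=0$. The zero of $R^2$ near $z_*$ is $z=e^{\beta\pm\alpha}$ for one choice of sign. By (8), $v=-G(\hat x_\pm)$ there. By Lemma 1, $\mu(-G(x))=\kappa_0(x)^2$, where $\kappa_0$ is odd and analytic and $\kappa_0'(0)>0$. Put $\kappa=\kappa_0(\hat x_\pm)$. Then $(\kappa,t,\mu)$ are local coordinates, and $r_0=\sqrt{\kappa^2-\mu}$ is $R$ times a unit.

The form $\Omega_*-r_0\,d\kappa$ is closed and equals $r_0$ times a holomorphic form. By closedness, its integral over a fixed circle enclosing $\kappa=\pm\sqrt\mu$ is independent of $t$. At $t=0$ this integral vanishes, because for $v<a$
$$\frac14\int_{-x_v}^{x_v}\sqrt{G^2-v^2}\,dx=\Psi=\frac{\pi\mu}2=\int_{-\sqrt\mu}^{\sqrt\mu}\sqrt{\mu-\kappa^2}\,d\kappa .$$
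So for $\mu\ne0$, the primitive vanishing at $\kappa=\sqrt\mu$ also vanishes at $-\sqrt\mu$. It therefore equals $r_0^3\nu$ with $\nu$ holomorphic.

The function $\nu$ stays bounded on the fixed circle as $\mu\to0$. By the maximum principle and Riemann's extension theorem, it extends holomorphically to $\mu=0$. Since $G$ is even, $\nu=0$ when $\kappa=t=0$.

By the implicit function theorem, the equation
$$\int_0^w\sqrt{1+2\kappa s+r_0^2s^2}\,ds=\nu$$
has a holomorphic solution $w$ that vanishes when $\kappa=t=0$. Put $y=\kappa+r_0^2w$. Then
$$r=r_0\sqrt{1+2\kappa w+r_0^2w^2},\qquad \int_\kappa^y\sqrt{s^2-\mu}\,ds=r_0^3\nu .$$
Applying $d$ to the last identity gives $r\,dy-r_0\,d\kappa=\Omega_*-r_0\,d\kappa$. ∎

Take $\delta$ small enough for Lemma 6 to apply on $\overline Q_{\rm turn}$. On $\partial Q_{\rm turn}$ define
$$\hat S=\int_0^y\sqrt{s^2-\mu}\,ds=\frac{yr}2-\frac\mu2\log\frac{y+r}{\sqrt{-\mu}}.$$
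If $x_0>0$, the path at the base point runs in the half of the $\zeta$-plane, upper or lower, that contains its endpoint. We then continue in $(x,t)$.

At the base point $\hat S=S_0$. Indeed, both vanish if $x_0=0$. If $x_0>0$, both equal $\phi\pm i\Psi/2$ for $\pm\operatorname{Im}v>0$. Since $d\hat S=\Omega_*$, it follows that
$$S=\hat S+\tfrac{i\ell}2\Phi .\tag{11}$$

### 5.2 The oscillator

Weber's equation $\epsilon^2f''=(y^2-\mu)f$ has the solutions
$$f_+(y)=D_{n-1/2}\big(y\sqrt{2/\epsilon}\big),\qquad f_-(y)=-f_+(-y).$$
We use these classical facts [DLMF, §§12.2, 12.7, 12.9]:

- $D_\nu(s)$ is entire in $(\nu,s)$, and $D_\nu(s)\sim s^\nu e^{-s^2/4}$ as $s\to\infty$ in $|\arg s|<3\pi/4$.
- $D_k(-s)=(-1)^kD_k(s)$ for $k=0,1,2,\dots$.
- $\epsilon(f_-f_+'-f_-'f_+)=2\sqrt{\pi\epsilon}/\Gamma(\frac12-n)$.

They show that
$$W=\begin{pmatrix}1&1\\-1&1\end{pmatrix}\begin{pmatrix}f_-&f_+\\\epsilon f_-'&\epsilon f_+'\end{pmatrix}\bigg|_{y=y(x,t,z)}$$
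**is exact in $Q_{\rm turn}$.**

We also use the Liouville–Green theorem [Ol, Ch. 6, Thm. 11.1] in the following form.

> **(LG)** Take a polygonal path from $y$ to $\infty$ that avoids $\pm\sqrt\mu$. Suppose that $|\arg(\pm r\,dy)|\le\frac\pi2-c$ along it, and that the solution $f$ tends to $0$ along it. Then at $y$,
> $$(f,\epsilon f')=C\,r^{-1/2}e^{\mp\hat S/\epsilon}\big(1+O(\epsilon),\ \mp r+O(\epsilon)\big),$$
> where $C$ is the limit of $fr^{1/2}e^{\pm\hat S/\epsilon}$ along the path.

We abbreviate the conclusion to $f\approx Cr^{-1/2}e^{\mp\hat S/\epsilon}$. The error is controlled by the convergent integral $\epsilon\int|r^{-1/2}(r^{-1/2})''|\,|dy|$. The hypothesis survives small changes of $(y,\mu)$ if the path is translated with $y$, and the estimate is locally uniform.

If two solutions satisfy $f_1\approx-Cr^{-1/2}e^{\hat S/\epsilon}$ and $f_2\approx Cr^{-1/2}e^{-\hat S/\epsilon}$, then the matrix built from $(f_1,f_2)$ in the same way as $W$ is
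$$-2C\,r^{\sigma_1/2}\,(I+O(\epsilon))\,e^{\hat S\sigma_3/\epsilon}.\tag{12}$$

**Lemma 7.** On $\partial Q_{\rm turn}$,
$$W\doteq r^{\sigma_1/2}\,(I+O(\epsilon))\,e^{\hat S\sigma_3/\epsilon}B,$$
where $B$ is the matrix of the adjacent region.

*Proof.* By compactness and local uniformity, it suffices to find paths for (LG) at each point of the circle when $(x,t)=(x_0,0)$. We treat the closed half $\operatorname{Im}\mu\ge0$. The other half follows by conjugation.

Let $h=f_--\rho f_+$, where $\rho=e^{i\pi(n+1/2)}$. The growing terms of $f_-$ and $\rho f_+$ cancel as $y\to-i\infty$. So $h$ decays in the sector $|\arg y+\frac\pi2|<\frac\pi4$.

*Case 1: the point $v=\gamma_0-\delta$.* Here $\mu>0$, $-\sqrt\mu<y<\sqrt\mu$ and $r=-i\sqrt{\mu-y^2}$. The vertical rays going down from $y$ and $-y$ satisfy (LG) with the lower sign. Thus $h(\pm y)\approx Cr^{-1/2}e^{\pm\hat S/\epsilon}$, with the same $C$. Since
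$$(f_-,f_+)(I-\rho\sigma_1)=\big(h(y),-h(-y)\big),$$
formula (12) gives the claim with $B=B_{\rm band}$ near this point. For small $\delta'$ this covers the arc adjacent to $Q_{\rm band}$.

*Case 2: the other points, when $x_0=0$.* Here $y=0$ and $\mu\notin[0,\infty)$. The positive real axis satisfies (LG) with the upper sign. So $f_+(\pm y)\approx Cr^{-1/2}e^{\mp\hat S/\epsilon}$ for small $y$, and (12) gives the claim with $B=I$.

*Case 3: the other points, when $x_0>0$.* For small $\delta$ we have $0\le\arg\mu<\pi/4$, and $\zeta$ lies in the closed fourth quadrant, near $1$ and off $[0,1]$. In that quadrant
$$r\,dy=\mu\sqrt{\zeta^2-1}\,d\zeta,\qquad -\tfrac\pi2\le\arg\sqrt{\zeta^2-1}\le0 .$$
The value $-\pi/2$ is taken exactly on $[0,1)$ and on the imaginary axis.

Therefore the horizontal ray from $\zeta$ to the right satisfies (LG) with the upper sign. The path that runs in the direction $e^{-3\pi i/4}$ to the imaginary axis, and then straight down, satisfies it with the lower sign. Hence
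$$f_+\approx Cr^{-1/2}e^{-\hat S/\epsilon},\qquad h\approx-C'r^{-1/2}e^{\hat S/\epsilon}.$$
As $y\to\infty$ along the first path,
$$\hat S=\frac{y^2}2-\frac\mu4-\frac\mu2\log\frac{2y}{\sqrt{-\mu}}+o(1).$$
Comparison with the asymptotics of $D_\nu$ gives $C=(\epsilon/2)^{1/4}(-n/e)^{n/2}$. The Wronskian gives $2CC'(1+O(\epsilon))=2\sqrt{\pi\epsilon}/\Gamma(\frac12-n)$. Thus $C'=C\Lambda(1+O(\epsilon))$. Since $f_-=h+\rho f_+$, formula (12) yields
$$W\doteq r^{\sigma_1/2}\,(I+O(\epsilon))\,e^{\hat S\sigma_3/\epsilon}\begin{pmatrix}\Lambda&0\\\rho&1\end{pmatrix}.\tag{13}$$

On the arc adjacent to $Q_{\rm out}$ we have $\Lambda=1+O(\epsilon)$. Also $\rho e^{-2\hat S/\epsilon}$ is exponentially small there, because $\operatorname{Re}S_0\ge0$ and $|\operatorname{Im}\Psi|\geq c$. So the last factor of (13) may be replaced by $I$.

On the arc adjacent to $Q_{\rm gap}$, write
$$\begin{pmatrix}\Lambda&0\\\rho&1\end{pmatrix}=\begin{pmatrix}1&0\\i\Lambda^{-1}\cos\pi n&1\end{pmatrix}B_{\rm gap}.$$
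By (9) and (10), $\Lambda^{-1}\cos(\pi n)\,e^{-2\hat S/\epsilon}$ is exponentially small. So the last factor of (13) may be replaced by $B_{\rm gap}$. ∎

In $Q_{\rm turn}$ our model is $P=AW$, where
$$A=Y\,e^{i\ell\Phi\sigma_3/2\epsilon}\,r^{-\sigma_1/2}=\chi(\tau)\,e^{-\tau\tilde qX(0)}\,\big(b/\sqrt r\,\big)^{\sigma_1}.$$
The second expression shows that $A$ is holomorphic and invertible, because $b^4/r^2$ is holomorphic and nonzero. Hence $P$ is exact. Since $\Phi$ is real and $Y^{\pm1}$ is bounded on the circle, Lemma 7 and (11) give
$$P\doteq(I+O(\epsilon))\,P_0B\qquad\text{on }\partial Q_{\rm turn}.\tag{14}$$

## 6. Proof of (c)

For an invertible matrix $Z$, let $\operatorname{Ad}Z$ denote conjugation by $Z$, acting on $2\times2$ matrices. It is unchanged when $Z$ is multiplied by a scalar. Define
$$E(z)=\operatorname{Ad}(MP^{-1})\quad(\operatorname{Re}z>0),\qquad E(-z)=\operatorname{Ad}\sigma_2\circ E(z)\circ\operatorname{Ad}\sigma_2 .$$
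Both $M$ and $P$ are exact, and each formula for $P$ extends slightly beyond its region. So $E$ is holomorphic in each region and continuous up to the boundary. By Lemma 5 and (14), its jumps off the imaginary axis have the form $E_+=E_-(I+O(\epsilon))$.

**The imaginary axis.** By Lemma 3(2), $S$ is imaginary and odd there, and $\sigma_2P_0(-z)\sigma_2=P_0(z)$. The matrix $M$ has the same symmetry up to a scalar. Thus $E$ has no jump where $|v|>\delta'$.

Where $|v|\le\delta'$, the matrices $P_0^{\pm1}$ are bounded, and we must compare
$$B_{\rm band}(z)=I+\rho\sigma_1\qquad\text{with}\qquad\sigma_2B_{\rm band}(-z)\sigma_2=I-\bar\rho\,\sigma_1 .$$
For imaginary $v$, Lemma 1 gives $\operatorname{Re}\Psi=\pi N\epsilon+O(|v|^2)$ and $|\operatorname{Im}\Psi|\ge c|v|$. Therefore
$$|\operatorname{Re}\rho|=|\rho|\,\big|\sin(\operatorname{Re}\Psi/\epsilon)\big|=O\big(\epsilon^{-1}|v|^2e^{-c|v|/\epsilon}\big)=O(\epsilon).\tag{15}$$
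Both matrices thus equal $I+i(\operatorname{Im}\rho)\sigma_1+O(\epsilon)$, which has a bounded inverse. So this jump is also $I+O(\epsilon)$.

**The points $0$ and $\infty$.** Near these points,
$$MP^{-1}=H\operatorname{diag}(\Pi^{-1},1)\,e^{(\theta-S)\sigma_3/\epsilon}\,Y^{-1}.$$
By Lemmas 3 and 4 this is holomorphic, and the two diagonal factors equal $I$ at both points. Hence
$$E(\infty)=I,\qquad E(0)=\operatorname{Ad}e^{\mathsf j(u_N-U)/2},\qquad H\sigma_3H^{-1}=E\,[X/R],\tag{16}$$
where the last identity holds near $0$ and $\infty$.

**The estimate.** The jumps of $E$ lie on a fixed compact, piecewise smooth contour that avoids $0$. The function $E-I$ is the Cauchy integral of $E_+-E_-=E_-\cdot O(\epsilon)$. By $L^2$ boundedness of the Cauchy operator,
$$\|E_--I\|_2\le O(\epsilon)\,\|E_-\|_2 .$$
So $\|E_-\|_2=O(1)$. The Cauchy integral then gives $E=I+O(\epsilon)$ on fixed neighbourhoods of $0$ and $\infty$, uniformly for $(x,t)$ near $(x_0,0)$.

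By (16), $u_N-U$ lies within $O(\epsilon)$ of $2\pi\mathbb Z$. It is continuous in $(x,t)$ and vanishes at $t=0$. Therefore
$$u_N=U(\tau;\mathcal E)+O(\epsilon).$$

Finally, recalling the shift $z\mapsto ze^{-\beta}$, we have
$$X/R=\sigma_3+e^{\beta}U'\mathsf j\,z^{-1}+O(z^{-2})\quad(z\to\infty),\qquad X/R=e^{\mathsf jU}\sigma_3+e^{-\beta}U'\mathsf j\,z+O(z^2)\quad(z\to0).$$
By (4), (16) and Cauchy's estimates,
$$\epsilon\,\partial_tu_N=\cosh\beta\;U'(\tau;\mathcal E)+O(\epsilon).$$
Since $\cosh\beta=(1-n_{\rm p}^2)^{-1/2}$, this proves (c) and the theorem. ∎
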